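\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gibbs measure for gKdV with real powers]
{Invariance of the Gibbs Measure for the Generalized KdV Equation with an Arbitrary Real Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
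We prove almost sure global well-posedness and invariance of the Gibbs measure for the periodic equation $u_t+u_{xxx}=f(u)_x$, when $f'$ is only H\"older continuous, with any positive exponent. This covers all real powers $p>1$ in the defocusing case and all $1<p<5$ in the focusing case. In particular, it covers the Schamel equation. Uniqueness holds among all random weak solutions whose laws are dominated by the Gibbs measure.
\end{abstract}

\maketitle

\section{Introduction}

We study the generalized Korteweg--de Vries equation (gKdV)
\begin{equation}\label{gKdV}
\begin{cases}
u_t+u_{xxx}=\dx f(u),\\
u|_{t=0}=u_0,
\end{cases}
\qquad (x,t)\in\T\times\R,
\end{equation}
where $\T=\R/2\pi\Z$ and $u$ is real-valued. The main examples are $f(u)=\pm|u|^{p-1}u$ and $f(u)=\pm|u|^p$ with a real exponent $p>1$. Non-smooth nonlinearities of this type arise in applications. The case $p=\frac32$ is the equation of Schamel \cite{Sch} for ion acoustic waves with trapped electrons, and $f(u)=\pm u|u|$ gives the modular KdV equation.

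Let $F'=f$. Smooth solutions conserve $\int u$, $\int u^2$ and the Hamiltonian
\[H(u)=\int \tfrac12u_x^2+F(u)\,dx,\]
and \eqref{gKdV} reads $u_t=\dx H'(u)$. One therefore expects the Gibbs measure
\begin{equation}\label{Gibbs}
d\mu=Z^{-1}\one_{\{\|u\|_{L^2}\le B\}}\,e^{-\int F(u)dx}\,d\rho
\end{equation}
to be invariant. Here $dx$ is normalized, and $\rho$ is the law of $\sum_{n\in\Z}\jb n^{-1}g_ne^{inx}$, where $\jb n=(1+n^2)^{1/2}$ and the $g_n$ are standard Gaussians, independent except that $g_{-n}=\overline{g_n}$. The samples of $\rho$ have the regularity of Brownian motion.

For integer powers this question is settled. Bourgain \cite{Bo} proved invariance for KdV and modified KdV, and Richards \cite{Ri} treated the quartic equation. For higher defocusing powers, Oh--Richards--Thomann \cite{ORT} constructed solutions with law $\mu$, without uniqueness. Chapouto--Kishimoto \cite{CK} then obtained an invariant flow for all integer powers. Their proof rests on a local theory in Fourier--Lebesgue spaces which, like the $H^{1/2}$ theory of \cite{CKSTT}, treats the nonlinearity as a multilinear form.

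This approach is not available when $f$ has few derivatives. For $1<p<2$, the coefficient $f'(u)$ of the linearized equation need not be Lipschitz even when $u$ is smooth. The local theories of Linares--Miyazaki--Ponce \cite{LMP} and Friedman--Ria\~no--Roudenko--Son--Yang \cite{FRRSY} on the line avoid this difficulty by working with data that do not vanish. In contrast, a sample of $\mu$ has uncountably many zeros with positive probability.

By a \emph{solution} we mean a continuous function of $(t,x)$ that satisfies \eqref{gKdV} in the sense of distributions. Our main result is the following.

\begin{theorem}\label{THM}
Let $F\in C^2(\R)$. Assume that $f=F'$ has at most polynomial growth and that $f'$ is locally $\al$-H\"older for some $\al>0$. Assume also one of the following:
\begin{itemize}
\item $F$ is bounded below, and $0<B\le\infty$;
\item $F(u)\ge -C\jb u^{r}$ for some $r<6$, and $0<B<\infty$.
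\end{itemize}
Then there are measurable maps $\Phi^t$, $t\in\R$, with the following properties.

\textup{(a)} For $\mu$-almost every $u_0$, the function $\Phi^tu_0$ is a global solution of \eqref{gKdV}, and it lies in $C(\R;C^s(\T))$ for all $s<\frac12$.

\textup{(b)} Each $\Phi^t$ preserves $\mu$, and $\Phi^{t+t'}=\Phi^t\Phi^{t'}$ holds $\mu$-almost everywhere.

\textup{(c)} Let $v$ be a random solution on $[0,1]$, defined on any probability space, such that $\operatorname{Law}(v(t))\le C\mu$ for all $t$. Then $v(t)=\Phi^tv(0)$ for all $t\in[0,1]$, almost surely.
\end{theorem}

\begin{corollary}
The conclusions of Theorem \ref{THM} hold for $f(u)=|u|^{p-1}u$ with any real $p>1$. If $B<\infty$, they also hold for $f(u)=-|u|^{p-1}u$ and $f(u)=\pm|u|^p$ with $1<p<5$.
\end{corollary}

In (c), $v$ is not assumed to be a function of $v(0)$ or to lie in any auxiliary space. We do not claim uniqueness among all deterministic weak solutions. The endpoint $\al=0$ is not covered.

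Let us explain why any $\al>0$ suffices. Averaging over the modes $|n|>M$ smooths $f$ at scale $M^{-1/2}$, so the part of $f'(u)$ created at frequency $M$ has size $M^{-\al/2}$. Its contribution to the $L^2$ growth rate of the linearized equation is $M^{1-\al/2}$, and we have to gain a full derivative. If $u$ is a \emph{linear} Gaussian solution, averaging over a time $h\le M^{-1}$ reduces this contribution, in operator norm, to about $M^{-\al/2}(hM)^{-1/2}$. Thus we need to average over times close to $M^{-1}$.

After a spatial translation, the modes $|n|\le M$ of a nonlinear solution stay within $h^{1/2}$ of a linear solution in $H^{1/2}$ for a time $h$. We show that the Gaussian estimates survive perturbations of size almost $M^{-1/2}$ in $H^{1/2}$. This allows $h$ to be almost $M^{-1}$, as required. The only input about the nonlinear solution is that its law at each fixed time is dominated by $\rho$.

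Several ingredients come from earlier work. The translation is Staffilani's gauge \cite{St}. Frequency-dependent time scales and energy estimates with a loss in modulation appear in Koch--Tzvetkov \cite{KT} and Molinet--Vento \cite{MV}. Lemma \ref{LEM:sew} is a form of the sewing argument of Gubinelli \cite{Gu}. Lemma \ref{LEM:transfer} is related to the Lusin--Lipschitz estimates of Ambrosio--Bru\`e--Trevisan \cite{ABT}. The uniqueness class in (c) is that of the DiPerna--Lions theory on Wiener space; see Ambrosio--Figalli \cite{AF}.

Section \ref{SEC:transfer} reduces estimates along nonlinear solutions to Gaussian estimates, which are proved in Section \ref{SEC:Gauss}. We bound the linearized flow in Section \ref{SEC:lin} and prove Theorem \ref{THM} in Section \ref{SEC:proof}.

\section{Notations and Preliminaries}

We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm on $L^2$. Let $e_k=e^{ikx}$ and $S(t)=e^{-t\dx^3}$. The group $S(t)$ preserves $\rho$. The letters $K,L,M,N$ denote dyadic numbers. For $L\ge1$, $P_L$ is the projection onto $|n|\le L$. We put $P_{1/2}=0$, $\Delta_L=P_L-P_{L/2}$ and $u_L=P_Lu$. We write $\E_L$ for the conditional expectation given $u_L$ under $\rho$.

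When working at a scale $M$, we write
\[X\prec Y\quad\text{if}\quad (\E|X|^q)^{1/q}\le C_{q,\eps}M^\eps Y\ \text{ for all }q<\infty,\ \eps>0 .\]
We use this notation for deterministic $X$ as well. We call $X$ \emph{negligible} if $X\prec M^{-A}$ for all $A$. Under $\rho$ we have $\|\dx^a\Delta_Lu\|_{L^\infty}\prec L^{a-1/2}$ for $L\le M$, and $\max_{|n|\le M}\jb n|\ft u(n)|\prec1$.

A random function is \emph{dominated} if its law is at most $C\rho$, or at most $C(P_N)_*\rho$ when it takes values in $P_NL^2$. A random solution is dominated if this holds at every time with the same $C$.

\emph{Until the last step of the proof, we assume that $F\in C^{2+\al}$ has compact support and that $0<\al\le\frac12$.} Let $F_L$ be the convolution of $F$ with the centered Gaussian density of variance $\sum_{|n|>L}\jb n^{-2}\sim L^{-1}$. For $L=\frac12$ we sum over all $n$. Let $f_L=F_L'$. Then $F_L$, $f_L$ and $\|f_L'\|_{C^\al}$ are uniformly bounded, and
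\begin{equation}\label{fL}
\|f_L^{(j+1)}\|_{L^\infty}\lesssim L^{(j-\al)/2}\ \ (j\ge1),\qquad
\E_Kf_L^{(j)}(u_L)=f_K^{(j)}(u_K)\ \ (K\le L).
\end{equation}

Let $\Phi_N^t$ be the flow on $P_NL^2$ of
\begin{equation}\label{trunc}
U_t+U_{xxx}=P_N\dx f_N(U).
\end{equation}
The gauged function $u(t,x)=U(t,x-y(t))$, with $y(t)=\int_0^t\!\int f_N'(U)\,dx\,dt'$, solves
\begin{equation}\label{gauged}
u_t+u_{xxx}=b_N(u),\qquad b_L(u):=P_L\dx f_L(u_L)-\Big(\int f_L'(u_L)\Big)\dx u_L .
\end{equation}
Both flows are divergence free and conserve $\|u\|$ and $\int\frac12u_x^2+F_N(u)$. Since $F_N$ is bounded, dominated data give dominated solutions, uniformly in $N$.

The linearization of \eqref{gauged} involves
\[\ell_L(u)=P_Lf_L''(u_L),\qquad A_L(u)w=P_L\dx\big(f_L'(u_L)P_Lw\big)-\jb{\ell_L(u),w}\,\dx u_L .\]
We will estimate the increments
\[X_M=b_M-b_{M/2},\qquad Y_M=\ell_M-\ell_{M/2},\qquad B_M=A_M-A_{M/2},\]
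and the symmetric part $Q_M=\frac12(B_M+B_M^*)$. We use three known results.

\begin{lemma}\label{LEM:tools}
\textup{(a) (Pisier \cite{Pi})} Let $g,g'$ be independent copies of a finite-dimensional centered Gaussian vector. If $\Psi$ is smooth, integrable and takes values in a normed space, then for $1\le q<\infty$,
\[\|\Psi(g)-\E\Psi(g)\|_{L^q}\le\tfrac\pi2\|D\Psi(g)[g']\|_{L^q}.\]

\textup{(b) (Iterated noncommutative Khintchine inequality \cite{HP,DNY,BLNH})} Let $\phi_1,\dots,\phi_j$ be independent with law $\rho$. Let $T(k,k',n_1,\dots,n_j)$ be a deterministic tensor with indices in $[-M,M]$. Then the matrix in $(k,k')$ below satisfies
\[\Big\|\sum_{n}T(k,k',n)\prod_i\jb{n_i}\ft\phi_i(n_i)\Big\|\prec\max_{I\subset\{1,\dots,j\}}\|T_I\| ,\]
where $T_I$ is $T$ viewed as a matrix with rows $(k,(n_i)_{i\in I})$ and columns $(k',(n_i)_{i\notin I})$.

\textup{(c) (Hua \cite{Hua}; see \cite[(1.1)]{Wo})}
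$\iint_{\T^2}\big|\sum_{|n|\le K}e^{i(nx+n^3t)}\big|^{10}dx\,dt\lesssim_\eps K^{6+\eps}$.
\end{lemma}

We call the two groups of indices of $T_I$ its \emph{sides}.

\section{From Linear Solutions to Nonlinear Solutions}\label{SEC:transfer}

Let $\Psi$ be a smooth function of $u_M$ whose values are vectors in $P_ML^2$ or operators on $P_ML^2$. In these two cases we put, respectively,
\[\Psi[t](u)=S(-t)\Psi(S(t)u),\qquad \Psi[t](u)=S(-t)\Psi(S(t)u)S(t).\]
The average of $\Psi$ along the linear flow is $\Psi^h=h^{-1}\int_0^h\Psi[t]\,dt$.

The first lemma compares $\Psi^h$ at two dominated points with an arbitrary joint law.

\begin{lemma}\label{LEM:transfer}
Let $L\le M$. Suppose that, for all $j\ge0$ and all $\phi_i\in P_LL^2$,
\begin{equation}\label{reg}
\|D^j\Psi(u)[\phi_1,\dots,\phi_j]\|\le C_jM^{C}(1+\|u_M\|)^2L^{j/2}\prod_i\|\phi_i\|_{L^\infty},
\end{equation}
where $C$ does not depend on $j$. Suppose that $\|\Psi^h\|\prec R$ under $\rho$. Let $u,u'$ be dominated, and assume that $d=P_L(u'-u)$ satisfies $L^{1/2}\|d\|_{H^{1/2}}\prec r$, where $r\le M^{-c}$ for some fixed $c>0$. Then, for every $A$,
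\[\|\Psi^h(u+d)-\Psi^h(u)\|\prec rR+M^{-A}.\]
\end{lemma}

\begin{proof}
Fix $0<\eps<c$. Let $\tau$ be the Fourier multiplier with symbol $M^{-\eps}L^{-1}\jb n\one_{|n|\le L}$. Consider the Ornstein--Uhlenbeck semigroup
\[\mathcal P_s\Psi(u)=\int\Psi\big(e^{-s\tau}u+\sqrt{1-e^{-2s\tau}}\,\phi\big)\,d\rho(\phi).\]
It is a contraction on $L^q(\rho)$ and commutes with $\Psi\mapsto\Psi^h$. Its generator is
\[\mathcal G\Psi(u)=\int D^2\Psi(u)[\tau^{1/2}\phi,\tau^{1/2}\phi]\,d\rho(\phi)-D\Psi(u)[\tau u].\]
Hence $\mathcal G^J\Psi$ is a finite sum of averages of derivatives of $\Psi$ in directions $\tau^au$ or $\tau^a\phi$. The exponents satisfy $a\ge\frac12$ and add up to $J$. Under $\rho$, each such direction is $\prec M^{-a\eps}L^{-1/2}$ in $L^\infty$. From \eqref{reg} and $1-\mathcal P_1=-\int_0^1\mathcal P_s\mathcal G\,ds$ we get
\[\|(1-\mathcal P_1)^J\Psi^h(u)\|\le M^C(1+\|u_M\|)^2Z(u_L),\qquad Z\prec M^{-J\eps}\ \text{ under }\rho.\]
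Both $u_L$ and $(u+d)_L=u_L'$ are dominated. For large $J$, this term is therefore $\prec M^{-A}$ at $u$ and at $u+d$.

The remainder $\Psi^h-(1-\mathcal P_1)^J\Psi^h$ is a linear combination of $\mathcal P_j\Psi^h$, $1\le j\le J$. Replacing $u$ by $u+d$ shifts the Gaussian measure defining $\mathcal P_j$ by a vector of Cameron--Martin norm at most $r'=(M^\eps L)^{1/2}\|d\|_{H^{1/2}}$. If $r'\le1$, the Cameron--Martin formula and the Cauchy--Schwarz inequality give
\[\|\mathcal P_j\Psi^h(u+d)-\mathcal P_j\Psi^h(u)\|\lesssim r'\big(\mathcal P_j\|\Psi^h\|^2(u)\big)^{1/2}\prec M^{\eps/2}rR .\]
The event $r'>1$ has probability $O(M^{-A})$ for every $A$, and on it we use \eqref{reg} with $j=0$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

The second lemma is deterministic. For continuous paths $u,w$ on an interval $I$, let
\begin{gather*}
m(h)=\sup_t\|\Psi^h(u(t))\|,\qquad m'(h)=\sup_t\|\Psi^h(u(t+h))-\Psi^h(S(h)u(t))\|,\\
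\omega(h)=\sup_t\|P_M(w(t+h)-S(h)w(t))\| ,
\end{gather*}
where all times lie in $I$. Let $E_h(t)$ be $\jb{\Psi^h(u(t)),w(t)}$ in the vector case and $\jb{\Psi^h(u(t))w(t),w(t)}$ in the operator case. Define $E_0$ in the same way, with $\Psi$ in place of $\Psi^h$.

\begin{lemma}\label{LEM:sew}
Let $\sup_I\|w\|\le1$, and let $h_1\le|I|$ be dyadic. Then, summing over dyadic $h$,
\[\Big|\int_IE_0\,dt\Big|\lesssim |I|\,m(h_1)+\sum_{h\le h_1}\Big(h\,m(h)+|I|\big(m'(h)+m(h)\omega(h)\big)\Big).\]
\end{lemma}

\begin{proof}
Splitting $[0,2h]$ into two halves gives, for $t,t+h\in I$,
\[\big|E_{2h}(t)-\tfrac12E_h(t)-\tfrac12E_h(t+h)\big|\lesssim m'(h)+m(h)\omega(h).\]
Integrate in $t$. The ends of $I$ contribute $O(h\,m(h)+h\,m(2h))$ to $\int_I(E_{2h}-E_h)\,dt$. Now sum over $h<h_1$, and note that $E_h\to E_0$ uniformly as $h\to0$.
\end{proof}

We will use the following observation without further comment. If $u$ is a dominated solution of \eqref{gauged} and $M\le N$, then $u_M$ is Lipschitz in time with constant $\prec M^3$. By \eqref{reg} and a union bound over a grid, an estimate $\prec R$ at fixed times, with $R\ge M^{-C}$, also holds for the supremum over $t\in[0,1]$. Similarly, $\|\Psi^h-\Psi\|$ and $m'(h)$ are $\prec M^Ch$, uniformly in $h$. So only $O(\log M)$ dyadic values of $h$ matter.

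\section{Gaussian Estimates}\label{SEC:Gauss}

In this section $u$ has law $\rho$, and we may assume that $M$ is large. We prove two propositions.

\begin{proposition}\label{PROP:vec}
We have $\|X_M\|+M^{\al/2}\|Y_M\|\prec M^{1/2}$. For $h\le M^{-3/2}$,
\[\|X_M^h\|+M^{\al/2}\|Y_M^h\|\prec h^{-1}M^{-3/2}.\]
\end{proposition}

Let $\eta=\al/100$, and let $\Theta\sim M^{1-\eta}$ be dyadic. We split $B_M$ according to its degree in the modes above $\Theta$:
\begin{equation}\label{split}
B_M=B_{(0)}+\sum_{1\le L\le\Theta}B_{(1,L)}+B_{(2)}.
\end{equation}
Here $B_{(0)}=\E_\Theta B_M$ and
\[B_{(1,L)}(u)=\sum_{\Theta<|n|\le M}\ft u(n)\,(\E_L-\E_{L/2})DB_M[e_n],\]
where $\E_{L/2}$ is omitted for $L=1$. The term $B_{(2)}$ is the remainder. Let $Q_{(0)}$ be the symmetric part of $B_{(0)}$.

\begin{proposition}\label{PROP:op}
Let $h\le M^{-1}$. The operators $Q_{(0)}^h$, $B_{(1,L)}^h$ and $B_{(2)}^h$ have norms $\prec M^{1-\eta/2}$. Moreover,
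\begin{align}
\|Q_{(0)}^h\|+\|B_{(2)}^h\|&\prec M^{-\eta/2}(hM)^{-1/2},\label{op1}\\
\|B_{(1,L)}^h\|&\prec M^{-\eta/2}\big((hM)^{-1/2}+h^{-1}(M+M^{1/2}L)^{-1}\big),\label{op2}\\
\sup_d\|B_{(1,L)}^h(u_L+d)\|&\prec M^{-\eta/2}(hM)^{-1/2}.\label{op3}
\end{align}
The supremum is over $d\in(P_M-P_\Theta)L^2$ with $\|d\|_{H^1}\le1$.
\end{proposition}

We first make some reductions common to both proofs. Let
\[\Psi_\ld=\ld\int\chi(\ld t)\Psi[t]\,dt,\]
where $\chi$ ranges over a bounded subset of $C_c^\infty([-4,4])$. Decompose $\one_{[0,h]}$ smoothly and dyadically near its endpoints. Since $S(t)$ preserves $\rho$,
\begin{equation}\label{whitney}
\|\Psi^h\|_{L^q(\rho)}\lesssim\sum_{\ld\in h^{-1}2^{\mathbb N_0}}(\ld h)^{-1}\sup_\chi\|\Psi_\ld\|_{L^q(\rho)} .
\end{equation}
All our functionals are $\prec M^C$, which takes care of very large $\ld h$. Our bounds on $\Psi_\ld$ will be sums of powers $\ld^a$ with $a\le1$. By \eqref{whitney}, they imply the same bounds on $\Psi^h$ with $\ld=h^{-1}$.

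Next, write $\Psi-\E\Psi=\sum_L(\E_L-\E_{L/2})\Psi$ and apply Lemma \ref{LEM:tools}(a) to each term, conditionally on $u_{L/2}$. Repeating this $J$ times, we obtain
\begin{equation}\label{expand}
\|\Psi\|_{L^q}\lesssim_J\sum_{j=0}^J\ \sum_{M\ge L_1\ge\dots\ge L_j\ge1}\big\|\E_KD^j\Psi[\phi_1,\dots,\phi_j]\big\|_{L^q}.
\end{equation}
Here $\phi_i$ is a copy of $\Delta_{L_i}u$, and $u,\phi_1,\dots,\phi_j$ are independent. We have $K=L_J$ if $j=J$, and $K=\frac12$ if $j<J$. In the latter case we read $K$ as $1$ in estimates, and we put $L_i=1$ and $n_i=0$ for $i>j$. The number of terms is $\prec1$, so we treat them one at a time.

Let $G_i=f_K^{(i+1)}(u_K)$, $\Pi=\prod_i\phi_i$, and
\[\nu=k+k'+\sum_i n_i,\qquad\Omega=k^3+k'^3+\sum_in_i^3 .\]
For $|k|,|k'|\le M$, the entry $\int e_k\,\E_KD^jA_M[\phi_1,\dots,\phi_j]\,e_{k'}$ equals
\begin{equation}\label{formula}
\begin{split}
&-ik\sum_{n}\Big(1-\sum_{i\le j}\one_{k+n_i=0}\Big)\prod_i\ft\phi_i(n_i)\int G_je_\nu\\
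&\qquad+ik\one_{|k|\le K}\,\ft u(-k)\int G_{j+1}\Pi e_{k'}
+ik\one_{|k|>K}\jb k^{-2}\int G_{j+2}\Pi e_{k+k'} .
\end{split}
\end{equation}
This follows from \eqref{fL}. The indicators in the first line appear when a derivative falls on the factor $\dx u_M$ in $A_M$. The last term comes from Gaussian integration by parts in $\ft u(-k)$. We call the three terms the \emph{main}, \emph{rank-one} and \emph{contraction} terms.

For $b_M$, the same formula holds with $k'=0$ and with $G_{i-1}$ in place of $G_i$. For $\ell_M$, the entry is $\int G_{j+1}\Pi e_k$. For the increments $B_M$, $X_M$ and $Y_M$, these formulas are restricted to
\begin{equation}\label{top}
\max(|k|,|k'|,L_1)>M/2 .
\end{equation}
By \eqref{fL} and \eqref{formula}, $B_{(1,L)}$ satisfies \eqref{reg}. The functionals $X_M$, $Y_M$, $Q_{(0)}$ and $B_{(2)}$ satisfy it with $L=M$.

After time averaging, $\int G_je_\nu$ becomes
\[\Gamma(\nu,\Omega)=\ld\iint\chi(\ld t)\,G_j(S(t)u)\,e^{i(\nu x+\Omega t)}\,dx\,dt .\]
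Fix $0<\dl\ll\eta$. We have $\sup_{|t|\le 4,x}|\dx^a\partial_t^bG_j(S(t)u)|\prec K^{(j-\al)/2+a+3b}$. Hence $\Gamma$ is negligible unless
\begin{equation}\label{loc}
|\nu|\le M^\dl K,\qquad|\Omega|\le M^\dl\Ld,\qquad\text{where }\Ld=\max(\ld,K^3).
\end{equation}
There are only polynomially many entries, so negligible ones may be added or removed freely. As $\dl$ is arbitrary, we absorb into $\prec$ all factors $M^{C\dl}$ with $C$ absolute.

\begin{lemma}\label{LEM:sieve}
Let $\pi,\pi'$ be maps from finite sets to $\Z^2$. The matrix $a(z)a'(z')\Gamma(\pi(z)+\pi'(z'))$ has norm $\lesssim\|G_j\|_{L^\infty}(C_aC_{a'})^{1/2}$, where
\[C_a=\sup_{\nu,\tau}\ \sum_{z:\ \pi(z)\in\{\nu\}\times[\tau,\tau+\ld]}|a(z)|^2,\]
and $C_{a'}$ is defined in the same way.
\end{lemma}

\begin{proof}
Test against unit vectors $\xi,\xi'$. The result is $\ld\iint\chi(\ld t)G_jVV'$, where $V=\sum_za(z)\xi(z)e^{i\pi(z)\cdot(x,t)}$ and $V'$ is similar. Partition $\Z^2$ into cells $\{\nu\}\times[l\ld,(l+1)\ld)$. Orthogonality in $x$ and almost orthogonality in $t$ give
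\[\ld\iint|\chi(\ld t)||V|^2\lesssim\sum_{\rm cells}\Big(\sum_{\pi(z)\in\rm cell}|a(z)\xi(z)|\Big)^2\le C_a .\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

Finally, if $a+n=\sigma\ne0$, then $4(a^3+n^3)=\sigma(\sigma^2+3(a-n)^2)$. Therefore the number of such pairs with $a^3+n^3$ in a given interval of length $\ld$ is
\begin{equation}\label{pair}
\lesssim1+\Big(\frac{\ld}{|\sigma|}\Big)^{1/2}\ \text{ in general},\qquad
\lesssim1+\frac{\ld}{|\sigma|D}\ \text{ if }|a-n|\gtrsim D .
\end{equation}

\begin{proof}[Proof of Proposition \ref{PROP:vec}]
The bounds at fixed time follow from \eqref{fL}. Let $\ld\ge M^{3/2}$, and use \eqref{expand} with $J=2$.

For $j\le1$, the main terms of $X_M$ vanish and its other terms are $\prec1$. The corresponding terms of $Y_M$ are $\prec M^{-1/2}$. For $j=2$, the rank-one term of $X_M$ is Gaussian in $\phi_1$ and is $\prec K^{1-\al/2}L_1^{-1}$. The contraction term is $\prec K^{-\al/2}L_1^{-1/2}$. Both are $\prec1$.

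It remains to treat the main term of $X_M$ and the term of $Y_M$ with $j=2$. By \eqref{top} and \eqref{loc}, we may assume $L_1\gtrsim M^{1-\dl}$. Let $\mathcal N$ be the largest number of triples $(k,n_1,n_2)$ that satisfy \eqref{loc} and $k+n_1\ne0$, with $\nu$ fixed and $\Omega$ in an interval of length $\ld$. We claim that
\begin{equation}\label{count1}
\mathcal N\prec K\ld^2M^{-3}.
\end{equation}
Since $\mathcal N\lesssim MK$, we may assume $\ld\le M^{2-10\dl}$.

Suppose $K<M^{1-3\dl}$. Then $0<|k+n_1|\ll L_1$, so $|k^3+n_1^3|\gtrsim L_1^2$, and \eqref{loc} forces $M^{2/3}\prec K$. Summing \eqref{pair} over $n_2$ gives $\mathcal N\prec K+\ld/M$. This implies \eqref{count1}.

Suppose $K\ge M^{1-3\dl}$. Let $D$ be the dyadic size of one plus the difference between the largest and the smallest of $|k|,|n_1|,|n_2|$. Once the signs are fixed, $\nu$ determines each frequency up to $O(D)$. Fix the frequency of middle size. Along the remaining one-parameter family, $\Omega$ is a polynomial of degree at most two, and its derivative has size $\gtrsim DL_1$ if $D\gg1$. Hence $\mathcal N\lesssim\sum_DD(1+\ld/(DL_1))\prec M$. This proves \eqref{count1}.

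For $X_M$, the symbol vanishes when $k+n_1=0$, unless also $k+n_2=0$. This adds at most one triple. For $Y_M$, the case $k+n_1=0$ adds $O(M)$ triples. The norms in Lemma \ref{LEM:tools}(b) are at most the $\ell^2$ norm of the tensor, which we bound by Lemma \ref{LEM:sieve} with a single column. The squared norms of the two terms are thus, respectively,
\[\prec\frac{M^2K^{1-\al}(\mathcal N+1)}{(L_1K)^2}\prec\frac{\ld^2}{M^3}
\qquad\text{and}\qquad
\prec\frac{K^{3-\al}(\mathcal N+M)}{(L_1K)^2}\prec M^{-\al}\frac{\ld^2}{M^3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:op}]
Let $\ld\ge M$. We use \eqref{expand} with $J\ge30+10/\dl$, and we write $L=L_2$. The expansion of each piece in \eqref{split} consists of terms of the expansion of $B_M$:
\begin{itemize}
\item for $B_{(0)}$, those with $L_1\le\Theta$;
\item for $B_{(2)}$, those with $L_2>\Theta$;
\item for $B_{(1,L)}$, those with $L_1>\Theta$ and $L_2=L$.
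\end{itemize}
In the last case we take $\phi_1=\Delta_{L_1}u$, which is independent of $u_L$, and we expand in $u_L$ only. Let $R$ be the norm of one term after time averaging.

\smallskip\noindent$\bullet$ {\bf Part 1:} Error terms.

The contraction term, restricted to $|k|\sim N_1$, has norm
\[\prec K^{-\al/2}(K/N_1)(K/L_1)^{1/2}\lesssim\max(N_1,L_1)^{-\al/2}.\]
By \eqref{top} and \eqref{loc}, it is negligible unless $M\prec\max(N_1,L_1)$.

In the main term, replace $1-\sum_i\one_{k+n_i=0}$ by $\prod_i\one_{k+n_i\ne0}$. The difference is a sum of terms in which $n_i=-k$ for all $i$ in a set $I$ with $|I|\ge2$. Such a term has norm at most
\[\sup_k\Big|k\prod_{i\in I}\ft\phi_i(-k)\Big|\ \Big\|G_j\prod_{i\notin I}\phi_i\Big\|_{L^\infty}\prec K^{(j-\al)/2}\prod_iL_i^{-1/2}\le L_1^{-\al/2},\]
and it is negligible unless $M\prec L_1$. So all these errors are $\prec M^{-\al/2}$, which is acceptable.

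In the rank-one term, $\|\dx u_K\|\prec K^{1/2}$, and the bound on $G_{j+1}$ is $K^{1/2}$ times the bound on $G_j$. We may therefore treat it as a main term with the single row $k=0$ and with the factor $ik$ replaced by $K$. The conditions $k+n_1\ne0$ and $k+n_2\neq 0$ then hold automatically if $L\ge2$.

From now on, $s$ denotes a bound for the factor $ik$, or its replacement, on the block under consideration.

\smallskip\noindent$\bullet$ {\bf Part 2:} Reduction to counting.

Apply Lemma \ref{LEM:tools}(b) conditionally on $u$. If $k$ and $n_i$ lie on opposite sides, we may drop the factor $\one_{k+n_i\ne0}$, because $\one_{k+n_i=0}$ is an average of $e^{i\theta k}e^{i\theta n_i}$. If they lie on the same side, we keep it. Then Lemma \ref{LEM:sieve} applies. Since the sum of the frequencies on a side determines $k$ or $k'$, we first get
\begin{equation}\label{triv}
R^2\prec s^2K^{-\al}\prod_i\frac K{L_i}\le\frac{s^2K^{2-\al}}{L_1L}\le\frac{s^2L^{1-\al}}{L_1}.
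\end{equation}

To improve this, consider one side. Keep only its frequency $k$ or $k'$ and those of $n_1,n_2$ that belong to it. Count the choices of these variables with sum $\sigma$ and with sum of cubes in an interval of length $\ld$. Take the supremum over such intervals, and divide by the product of the scales $L_i$ of the variables $n_i$ that were kept. Call the result $c(\sigma,\ld)$, and put
\[c(\ld)=\sup_\sigma c(\sigma,\ld),\qquad \bar c(\Ld)=\sup_{\sigma_0}\frac1K\sum_{|\sigma-\sigma_0|\le K}c(\sigma,\Ld).\]
Both quantities are $O(1)$.

Let $j=J$. Unless the last $19$ scales $L_i$ are at most $M^\dl K$, the product in \eqref{triv} is at most $M^{-10}$, and we are done. Otherwise one side contains ten of these $19$ indices. We call it the \emph{flat} side. By Lemma \ref{LEM:tools}(c), the proportion of choices of these ten indices with a given sum, and with sum of cubes in an interval of length $\ld$, is
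\[\prec K^{-4}\min(\ld,K^3)=\frac{\ld}{K\Ld}.\]
Their sum is $\prec K$ and their sum of cubes is $\prec K^3$. Freezing the remaining $n_i$ with $i\ge3$, we conclude that
\begin{equation}\label{master}
R^2\prec\frac{s^2K^{2-\al}}{L_1L}\,\frac\ld\Ld\ \max\ \bar c_{\rm flat}(\Ld)\,c_{\rm other}(\ld).
\end{equation}
The maximum is over the choices of sides. If $j<J$, then $K=1$ and $\Ld=\ld$, and \eqref{master} holds with either side called flat.

\smallskip\noindent$\bullet$ {\bf Part 3:} A general bound.

Let $\beta=\Ld/(KL^2)+(\Ld/L^3)^{1/2}$. Since $\Ld\ge K^3$, $K\le L$ and $\al\le\frac12$,
\begin{equation}\label{beta}
K^{2-\al}\beta/\Ld\lesssim L^{-1-\al}.
\end{equation}
We claim that $\bar c_{\rm flat}(\Ld)c_{\rm other}(\ld)\prec\beta$. This is clear if $L=1$, so let $L\ge2$.

If $n_1$ and $n_2$ lie on the same side, sum the first bound of \eqref{pair} over $n_1$. The one value of $n_1$ for which the remaining pair has sum zero contributes $O(L)$. The total is $O((\Ld L_1)^{1/2})$, so this side has $c(\Ld)\lesssim\beta$.

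Suppose instead that each side contains one of $n_1,n_2$. For the side containing $n_i$, use the second bound of \eqref{pair} when $|\sigma|\le L_i/2$, and the first one otherwise. This gives
\[c(\sigma,\Ld)\lesssim\frac{\Ld}{|\sigma|L^2}+\Big(\frac{\Ld}{L^3}\Big)^{1/2}\qquad(\sigma\ne0).\]
On the side of $k$, the value $\sigma=0$ is excluded, so $\bar c\prec\beta$ and $c\lesssim\min(1,K\beta)$. On either side,
\begin{equation}\label{cbar}
\bar c(\Ld)\prec K^{-1}+\beta .
\end{equation}
The claim follows, whichever side is flat. By \eqref{master} and \eqref{beta},
\begin{equation}\label{U}
R^2\prec\frac{\ld s^2}{L_1L^{2+\al}} .
\end{equation}

\smallskip\noindent$\bullet$ {\bf Part 4:} Proof of \eqref{op1}.

We must show that
\begin{equation}\label{goal}
R^2\prec M^{-\eta}\ld/M .
\end{equation}
For $B_{(2)}$ we have $s\le M$ and $L_1,L>\Theta$. So \eqref{U} gives $R^2\prec M^{4\eta-\al}\ld/M$.

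For $Q_{(0)}$, only entries with $|k+k'|\prec\Theta$ and $|k|,|k'|\sim M$ matter. The rank-one term is then negligible, and the conditions $k+n_i\ne0$ are automatic. Symmetrization replaces $k$ by $\frac12(k+k')$. Localize smoothly to $|k+k'|\sim D$, where $1\le D\prec\Theta$. The localized symbol is a superposition of the functions $e^{i\theta(k+k')}$ with total mass $O(D)$, so we may take $s=D$.

We have $|k^3+k'^3|\sim DM^2$, while $\sum_i|n_i|^3\prec D^3+L^3$. Thus \eqref{loc} forces $DM^2\prec\ld+L^3$. If $DM^2\prec\ld$, then \eqref{triv} gives $R^2\prec D^2\prec\Theta\ld/M^2$. If $DM^2\prec L^3$, then \eqref{U} gives $R^2\prec\ld\Theta^3/M^4$. Both bounds imply \eqref{goal}.

The bound $M^{1-\eta/2}$ in the proposition also follows from \eqref{triv}. Indeed, $s\prec\Theta$ for $Q_{(0)}$, and $R^2\prec M^2\Theta^{-\al}$ for the other pieces.

\smallskip\noindent$\bullet$ {\bf Part 5:} Proof of \eqref{op2}.

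Now $L_1>\Theta$. First consider the block $|k|\le M^{2\eta}L$ and the rank-one term. Here $s\le M^{2\eta}L$. Then \eqref{goal} follows from \eqref{U} if $L\ge M^{1/4}$, and from \eqref{triv} otherwise. The bound \eqref{goal} also follows from \eqref{triv} whenever $\ld\ge M^{-\eta}L_1^3$.

It remains to consider the main term in the case
\begin{equation}\label{hard}
|k|>M^{2\eta}L,\qquad\ld<M^{-\eta}L_1^3 .
\end{equation}
In particular $L\lesssim M^{-\eta}L_1$. Put $\sigma=k+k'+n_1$. On entries satisfying \eqref{loc} we have $|\sigma|\prec L$. Hence $|k+k'|\sim L_1$ and $k'+n_1\ne0$. Also $k+n_1\ne0$, and one of $|k+n_1|$, $|k'+n_1|$ is $\gtrsim L_1$. From the identity
\[k^3+k'^3+n_1^3=\sigma^3-3(k+k')(k+n_1)(k'+n_1)\]
we get
\begin{equation}\label{res}
L_1^2\le L_1^2\min(|k+n_1|,|k'+n_1|)\prec\ld+L^3 .
\end{equation}
So one of $k,k'$ equals $-n_1+o(L_1)$, and the other is $o(L_1)$.

Let $a\in\{k,k'\}$ be the frequency on the side of $n_1$. By the above, we may impose $a+n_1\ne0$ and $|a-n_1|\ge L_1/4$. The second bound of \eqref{pair} then gives the following.
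\begin{itemize}
\item If $n_1$ is on the flat side, then $\bar c_{\rm flat}\prec L_1^{-1}+\Ld/(KL_1^2)$.
\item If $n_1$ and $n_2$ are both on the other side, then $c_{\rm other}\prec L_1^{-1}+\ld/(LL_1^2)$, by averaging over $n_2$.
\item In the remaining case, $c_{\rm other}\lesssim\ld/L_1^2$, and $\bar c_{\rm flat}$ satisfies \eqref{cbar}.
\end{itemize}
In all cases the product is $\prec L_1^{-1}+\Ld/(KL_1^2)+\ld\beta/L_1^2$. By \eqref{master} and \eqref{beta},
\begin{equation}\label{V}
R^2\prec M^{3\eta}\Big(\frac{K^{2-\al}\ld}{L\Ld}+\frac{\ld}{L^\al M}+\frac{\ld^2}{L^{2+\al}M}\Big).
\end{equation}

Since $\Ld\ge\max(M,K^3)$, we have $K^{2-\al}/\Ld\le M^{-(1+\al)/3}$. If $L\ge M^{2/3-\eta}$, then \eqref{V} yields
\begin{equation}\label{goal2}
R^2\prec M^{-\eta}\Big(\frac\ld M+\frac{\ld^2}{M^2+ML^2}\Big).
\end{equation}
If $L<M^{2/3-\eta}$, then \eqref{res} forces $M^{2-2\eta}\prec\ld$. In this case \eqref{triv} gives $R^2\prec M^{1+\eta}L^{1-\al}$. This implies \eqref{goal2}, because $L\le M^{2/3}$ and $L^{3-\al}\le M^{2-2\al/3}$. We have proved \eqref{op2}.

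\smallskip\noindent$\bullet$ {\bf Part 6:} Proof of \eqref{op3}.

We apply \eqref{expand} in the variable $u_L$, with values in the space of linear maps of $d$. The Cameron--Martin space of $\rho$ is $H^1$. Hence any linear map $\mathcal T$ on $\Delta_{L_1}L^2$ satisfies
\[\sup_{\|d\|_{H^1}\le1}\|\mathcal Td\|\lesssim\E\|\mathcal T\phi_1\|.\]
This settles the error terms and all terms for which \eqref{goal} was proved.

In the case \eqref{hard}, only the blocks $|k|\le L_1/8$ and $|k'|\le L_1/8$ matter. The index $n_1$ is now contracted against a unit vector. We may therefore attach it to a side of our choice before applying Lemma \ref{LEM:tools}(b) to $\phi_2,\dots,\phi_j$. We choose the side of the small frequency. By \eqref{pair}, this side has $c(\Ld)\lesssim L_1^{-1}+\Ld/L_1^3$. So \eqref{master} gives
\[R^2\prec M^{4\eta}\Big(\frac{K^{2-\al}\ld}{L\Ld}+\frac{L^{1-\al}\ld}{M^2}\Big).\]
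The second term satisfies \eqref{goal}. If $L\ge M^{2/3-\eta}$, so does the first, as in Part 5. Otherwise the first term is at most $M^{4\eta}L\le M^{2/3+3\eta}$, while $M^{1-2\eta}\prec\ld/M$. Thus \eqref{goal} holds in all cases.
\end{proof}

\section{Estimates on the Linearized Flow}\label{SEC:lin}

We first measure the distance between a gauged solution and a linear one. All bounds are uniform in $N$.

\begin{lemma}\label{LEM:dev}
Let $u$ be a dominated solution of \eqref{gauged}. For $M\le N$ and $h\le M^{-1}$,
\[\|P_M(u(t+h)-S(h)u(t))\|_{H^{1/2}}\prec\min(hM,h^{1/2}).\]
\end{lemma}

\begin{proof}
Since $f_N$ is Lipschitz, $\|f_N(u)\|_{H^{1/2-\eps}}\lesssim1+\|u\|_{H^{1/2-\eps}}$. Hence
\begin{equation}\label{bN}
\|P_Mb_N(u)\|\prec M^{1/2},
\end{equation}
which gives the bound $hM$.

Both $u(t+h)$ and $S(h)u(t)$ are dominated. For $h\le M^{-3/2-\eps}$, we apply Lemma \ref{LEM:transfer} with $L=M$ and $r=hM^{3/2}$. Proposition \ref{PROP:vec} then gives
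\begin{equation}\label{mprime}
m'(h)\prec1\ \text{ for }\Psi=X_M,\qquad m'(h)\prec M^{-\al/2}\ \text{ for }\Psi=Y_M .
\end{equation}
Apply Lemma \ref{LEM:sew} to $X_M$, with $w$ an arbitrary linear solution and $h_1\sim\min(|I|,M^{-3/2-\eps})$. Together with the bound at fixed time, this yields
\[\Big\|\int_IS(-t)X_M(u(t))\,dt\Big\|\prec\min\big(|I|+M^{-3/2},\,|I|M^{1/2}\big)\le|I|+|I|^{1/2}M^{-1/2}.\]

We use this with $|I|=h$ at every scale $M'\le M_1$, where $M_1\sim\min(N,M^{4/\al})$. The contribution of scale $M'$ is
\[\prec\min(M,M')^{1/2}\big(h+h^{1/2}M'^{-1/2}\big)\lesssim h^{1/2}.\]
Finally, if $M_1<N$, then $\|P_M(b_N-b_{M_1})(u)\|_{H^{1/2}}\prec M^{3/2}M_1^{-\al/2}\lesssim1$.
\end{proof}

Let $\kk=\eta/4$. We call a solution $u$ of \eqref{gauged} \emph{$(M,D)$-regular} if the following hold on $[0,1]$, with $h$ dyadic.
\begin{itemize}
\item[(R1)] $\|\dx u_M\|+\|P_Mb_N(u)\|\le DM^{1/2+\kk/4}$.
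\item[(R2)] For $\Psi=Q_M$ and $h\le M^{-1-\kk/2}$,
\[m(h)\le DM^{-\kk}\min\big(M,(hM)^{-1}\big),\qquad m'(h)\le DM^{-\kk}.\]
\item[(R3)] For $\Psi=Y_M$ and $h\le M^{-3/2-\kk/2}$,
\[m(h)\le DM^{-\kk}\min\big(M^{1/2},h^{-1}M^{-3/2}\big),\qquad m'(h)\le DM^{-\kk}.\]
\end{itemize}

\begin{proposition}\label{PROP:regular}
Let $M\le N$. A dominated solution of \eqref{gauged} is $(M,1)$-regular outside an event of probability $O(M^{-A})$, for every $A$.
\end{proposition}

\begin{proof}
By Chebyshev's inequality, it suffices to prove each bound in the sense of $\prec$, with a power of $M$ to spare. For (R1) we use \eqref{bN}. For (R3) we use Proposition \ref{PROP:vec} and \eqref{mprime}. The bound on $m(h)$ in (R2) follows from Proposition \ref{PROP:op}.

It remains to show that $m'(h)\prec M^{-\eta/2}$ for each piece of $Q_M$. For $Q_{(0)}$ and $B_{(2)}$, use \eqref{op1} and Lemma \ref{LEM:transfer} with $L=M$. By Lemma \ref{LEM:dev}, we may take $r=(hM)^{1/2}\le M^{-\kk/4}$.

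For $B_{(1,L)}$, we pass from $S(h)u(t)$ to $u(t+h)$ in two steps. First we change the modes $|n|\le L$. Lemma \ref{LEM:transfer} applies with $r=\min((hL)^{1/2},hL^{3/2})$. By \eqref{op2}, the change is $\prec M^{-\eta/2}(L/M)^{1/2}$. Then we change the modes $\Theta<|n|\le M$, in which $B_{(1,L)}$ is linear. By Lemma \ref{LEM:dev}, their increment is $\prec(hM)^{1/2}$ in $H^1$. So \eqref{op3} bounds this change by $M^{-\eta/2}$.
\end{proof}

The next estimate is deterministic.

\begin{proposition}\label{PROP:lin}
Let $M_0\le N$ be sufficiently large. Let $U$ solve \eqref{trunc}, and suppose that its gauged version $u$ is $(M,2)$-regular for all $M_0\le M\le N$. Then every mean-zero solution $V\in P_NL^2$ of
\begin{equation}\label{lin}
V_t+V_{xxx}=P_N\dx(f_N'(U)V)
\end{equation}
satisfies, for all $t,t'\in[0,1]$,
\[\|V(t)\|_{H^{-1}}\lesssim e^{M_0^{11}}\big(\|V(t')\|_{H^{-1}}+|\jb{V(t'),U(t')}|\big).\]
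\end{proposition}

\begin{proof}
We prove an $L^2$ bound modulo translations and then use duality. Let $W$ solve \eqref{lin}, and fix $t_0\in[0,1]$. Put
\[a(t)=\int_{t_0}^t\jb{\ell_N(U),W}\,dt',\qquad w(t,x)=(W-aU_x)(t,x-y(t)).\]
The function $U_x$ also solves \eqref{lin}, and $\jb{\ell_N(U),U_x}=0$. Therefore
\[w_t+w_{xxx}=A_N(u)w-y'w_x,\qquad a'=\jb{\ell_N(u),w}.\]
It follows that
\begin{equation}\label{energy}
\begin{aligned}
\frac12\frac d{dt}\|w\|^2&=\jb{A_{M_0}w,w}+\sum_{M_0<M\le N}\jb{Q_Mw,w},\\
a'&=\jb{\ell_{M_0},w}+\sum_{M_0<M\le N}\jb{Y_M,w}.
\end{aligned}
\end{equation}

Let $I_0\subset[0,1]$ have length at most $M_0^{-10}$. Let $Z=\sup_{I_0}\|w\|+[a]$, where $[a]$ is the H\"older seminorm of $a$ of order $\frac34$ on $I_0$. We claim that, on $I_0$ and for $h\le M^{-1}$,
\begin{equation}\label{omega}
\omega(h)\lesssim Z\big(hM+h^{3/4}M^{1/2+\kk/4}\big).
\end{equation}
Indeed, $\|P_M\dx((f_N'(u)-y')w)\|\lesssim MZ$. For the remaining term $a'\dx u_M$, integrate by parts in time in Duhamel's formula and use (R1).

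Now apply Lemma \ref{LEM:sew} to $w/Z$ on a subinterval $I\subset I_0$. Take $h_1$ as large as $|I|$ and (R2), or (R3), permit. Both $Q_M$ and $Y_M$ have $m(h)\lesssim M^{-\kk}\min(M,(hM)^{-1})$. By (R1) we also have $m'(h)\lesssim M^Ch$. So \eqref{omega} gives
\[\sum_{h\le h_1}\big(m'(h)+m(h)\omega(h)/Z\big)\lesssim M^{-\kk/2}.\]
For $Y_M$ we have in addition $h\,m(h)\lesssim M^{-\kk}\min(hM^{1/2},M^{-3/2})\le M^{-\kk}h^{3/4}$. We obtain
\[\Big|\int_I\jb{Q_Mw,w}\,dt\Big|\lesssim M^{-\kk/2}Z^2,\qquad
\Big|\int_I\jb{Y_M,w}\,dt\Big|\lesssim M^{-\kk/2}|I|^{3/4}Z .\]

By \eqref{fL} and (R1), $\|A_{M_0}\|\lesssim M_0^2$ and $\|\ell_{M_0}\|\lesssim M_0^{1/2}$. Hence \eqref{energy} gives, for any $t_1\in I_0$,
\[\sup_{I_0}\|w\|^2\le\|w(t_1)\|^2+CM_0^{-\kk/2}Z^2,\qquad[a]\le CM_0^{-\kk/2}Z .\]
For large $M_0$ this implies $Z\le2\|w(t_1)\|$. Iterating over $O(M_0^{10})$ intervals, we get
\begin{equation}\label{L2}
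\|W(t')-a(t')U_x(t')\|+|a(t')|\le e^{M_0^{11}}\|W(t_0)\|,\qquad t'\in[0,1].
\end{equation}

If $V$ and $W$ are mean-zero solutions of \eqref{lin}, then $\jb{\dx^{-1}V,W}$ is constant in time. Take $t_0=t$. Then
\[\jb{\dx^{-1}V(t),W(t)}=\jb{\dx^{-1}V(t'),W(t')-a(t')U_x(t')}-a(t')\jb{V(t'),U(t')}.\]
Since $W(t)$ is an arbitrary mean-zero element of $P_NL^2$, the result follows from \eqref{L2}.
\end{proof}

\section{Construction of the Flow and Invariance of the Gibbs Measure}\label{SEC:proof}

Both existence and uniqueness follow from one comparison estimate.

\begin{proposition}\label{PROP:compare}
Let $v$ be a dominated solution on $[0,1]$, either of \eqref{gKdV} or of \eqref{trunc} at level $2N$. Outside an event of probability $O((\log N)^{-2})$,
\[\sup_{0\le t\le1}\|v_N(t)-\Phi_N^tv_N(0)\|_{H^{-1}}\le2N^{-1/10}.\]
\end{proposition}

\begin{proof}
Let $g$ be $f$ or $f_{2N}$, according to the equation that $v$ solves. Then $v_N$ solves \eqref{trunc} with the additional forcing
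\[\mathcal R=P_N\dx\big(g(v)-f_N(v_N)\big).\]
Clearly $\|\mathcal R\|\lesssim N$ and $\E\|\mathcal R\|_{H^{-1}}\lesssim N^{-1/2}$. Moreover, $\jb{\mathcal R,v_N}=-\int g(v)\dx v_N$. Under $\rho$, the conditional mean of this quantity given $v_N$ is $-\int f_N(v_N)\dx v_N=0$. By the Gaussian Poincar\'e inequality in the modes $|n|>N$, its variance is $\lesssim N^{-2}\E\|\dx v_N\|^2\lesssim N^{-1}$. Therefore, outside probability $O(N^{-1/4})$,
\begin{equation}\label{resid}
\int_0^1\big(\|\mathcal R\|_{H^{-1}}+|\jb{\mathcal R,v_N}|\big)\,dt\le N^{-1/4}.
\end{equation}

Let $\tau=N^{-A}$, where $A$ is a large integer, and let $t_j=j\tau$ for $0\le j\le N^A$. Put
\[U^j(t)=\Phi_N^{t-t_j}v_N(t_j),\qquad 0\le t\le1,\]
and let $u^j$ be the gauged version of $U^j$. These solutions are dominated, uniformly in $j$. Let $M_0\sim(\log N)^{1/12}$, and let $\eps_0>0$ be small. By Proposition \ref{PROP:regular} and a union bound, the following hold outside probability $O((\log N)^{-2})$:
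\begin{itemize}
\item[(i)] $\|U^j(t)\|_{H^{1/4}}\le N^{\al/1000}$ for all $j$ and $t$;
\item[(ii)] every $u^j$ is $(M,1)$-regular for $N^{\eps_0}\le M\le N$;
\item[(iii)] $u^0$ is $(M,1)$-regular for $M_0\le M\le N$.
\end{itemize}
Assume (i)--(iii) and \eqref{resid}, and let $N$ be large. We prove by induction on $j$ that
\begin{equation}\label{ind}
\sup_t\|U^j(t)-U^0(t)\|_{H^{-1}}\le N^{-1/10}.
\end{equation}

Suppose that \eqref{ind} holds up to $j$. Interpolation with (i) gives $\|U^j-U^0\|\lesssim N^{-1/100}$. The two translations $y(t)$ then differ by $O(N^{-\al/100})$. Using (i) again, we get $\|u^j-u^0\|\lesssim N^{-\al/1000}$.

When $u^0$ is replaced by $u^j$, the left sides in (R1)--(R3) change by $O(M^C\sup_t\|u^j-u^0\|^\al)$. The right sides are at least $M^{-1}$. So if $\eps_0$ is small, (iii) shows that $u^j$ is $(M,2)$-regular for $M_0\le M\le N^{\eps_0}$. In view of (ii), Proposition \ref{PROP:lin} applies to $U^j$, with a constant at most $N^{1/100}$.

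The difference $V=U^{j+1}-U^j$ has mean zero. From the equations,
\begin{align*}
V(t_{j+1})&=\int_{t_j}^{t_{j+1}}\mathcal R\,dt+O(N^C\tau^2),\\
\jb{V(t_{j+1}),U^j(t_{j+1})}&=\int_{t_j}^{t_{j+1}}\jb{\mathcal R,v_N}\,dt+O(N^C\tau^2),
\end{align*}
where $C$ does not depend on $A$. Moreover, $V$ solves \eqref{lin} around $U^j$, with a mean-zero forcing of size $O(N^C\|V\|_{H^{-1}}^2)$. By Proposition \ref{PROP:lin} and (i), the propagator of \eqref{lin} has norm $O(N^2)$ on mean-zero functions in $H^{-1}$. For large $A$, Duhamel's formula and a continuity argument therefore give
\[\sup_t\|V(t)\|_{H^{-1}}\le N^{1/100}\int_{t_j}^{t_{j+1}}\big(\|\mathcal R\|_{H^{-1}}+|\jb{\mathcal R,v_N}|\big)\,dt+N^C\tau^2 .\]
Summing these bounds and using \eqref{resid}, we obtain \eqref{ind} for $j+1$.

Since $U^j(t_j)=v_N(t_j)$, this proves the proposition at the times $t_j$. Between these times both functions move by $O(N^C\tau)$.
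\end{proof}

We also need a simple a priori bound. Let $v$ be a dominated solution of \eqref{gKdV} or \eqref{trunc}. At each time, $\|\Delta_Mv\|_{L^\infty}\prec M^{-1/2}$ and $\|\partial_t\Delta_Mv\|_{L^\infty}\prec M^4$. Apply the inequality $\sup_{[0,1]} z^q\le\int_0^1(z^q+qz^{q-1}|z'|)\,dt$ to $z=\|\Delta_Mv\|_{L^\infty}$ with $q$ large, and sum over $M$. This gives
\begin{equation}\label{apriori}
\E\sup_{0\le t\le1}\|v(t)\|_{C^s}^q\le C_{q,s},\qquad s<\tfrac12,\ q<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{THM}]
It suffices to construct $\Phi^t$ for $0\le t\le1$ and to prove (a), (c) and invariance on this interval. Indeed, invariance allows us to concatenate unit intervals. Negative times follow from the symmetry $(t,x)\mapsto(-t,-x)$, and the group property follows from (c).

\smallskip\noindent$\bullet$ {\bf Part 1:} Compactly supported $F$.

Let $u_0$ have law $\rho$. Apply Proposition \ref{PROP:compare} to $v=\Phi_{2N}^tP_{2N}u_0$, and note that $\|v-v_N\|_{H^{-1}}\le N^{-1}\|u_0\|$. The exceptional probabilities are summable over dyadic $N$. Hence, almost surely, $\Phi_N^tP_Nu_0$ converges in $C([0,1];H^{-1})$ at the rate $O(N^{-1/10})$. Call the limit $\Phi^tu_0$.

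By \eqref{apriori} and the Borel--Cantelli lemma, the approximations are almost surely $O(N^\eps)$ in $C([0,1];C^s)$, for all $s<\frac12$ and $\eps>0$. By interpolation they converge in these spaces. So the limit solves \eqref{gKdV}.

Let $\mu_N$ be the probability measure proportional to $\one_{\{\|u_N\|\le B\}}e^{-\int F_N(u_N)}d\rho$. Its projection $(P_N)_*\mu_N$ is invariant under $\Phi_N^t$, and $\mu_N\to\mu$ in total variation. Testing against bounded continuous functions shows that $\Phi^t$ preserves $\mu$.

Finally, let $v$ be any dominated solution of \eqref{gKdV}. Letting $N\to\infty$ in Proposition \ref{PROP:compare} gives $v(t)=\Phi^tv(0)$ almost surely.

\smallskip\noindent$\bullet$ {\bf Part 2:} General $F$.

Let $F^R=\zeta(\cdot/R)F$, where $\zeta\in C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$ and $R\in\mathbb N$. Let $\mu^R$ and $\Phi^{t}_{(R)}$ be the measure and the flow given by Part 1. The unnormalized densities of $\mu^R$ are bounded by
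\[\one_{\{\|u\|\le B\}}\exp\int\max(-F(u),0)\,dx .\]
This function lies in $L^2(\rho)$. That is obvious if $F$ is bounded below. Otherwise it follows from the theorem of \cite{LRS,Bo} that $\one_{\{\|u\|\le B\}}\exp(C\int|u|^r)\in L^1(\rho)$ for $r<6$ and all finite $B,C$. Hence $\mu^R\to\mu$ in total variation.

The densities $d\mu^R/d\rho$ are bounded in $L^2(\rho)$, and $(F^R)'$ has polynomial growth uniformly in $R$. So the proof of \eqref{apriori} applies to $\Phi^t_{(R)}$ under $\mu^R$, uniformly in $R$. It follows that the sets
\[\Sigma_R=\Big\{u_0:\ \sup_{0\le t\le1}\|\Phi^t_{(R)}u_0\|_{L^\infty}<R\Big\}\]
satisfy $\mu(\Sigma_R)\to1$.

Let $R'\ge R$, and let $u_0$ have law $\rho$ conditioned on $\Sigma_R$. Then $\Phi^t_{(R)}u_0$ is a dominated solution of the equation with potential $F^{R'}$. By Part 1, $\Phi^t_{(R')}=\Phi^t_{(R)}$ almost everywhere on $\Sigma_R$. We may thus define $\Phi^t=\Phi^t_{(R)}$ on $\Sigma_R$. This gives (a), and the invariance of $\mu^R$ passes to the limit.

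Let $v$ be as in (c), and condition on the event $\{\sup_{t,x}|v|<R\}$. The density of $\mu$ is bounded on $\{\|u\|_{L^\infty}<R\}$. So the conditioned process is a dominated solution of the equation with potential $F^R$. By Part 1, $v(t)=\Phi^t_{(R)}v(0)$ on this event. In particular $v(0)\in\Sigma_R$, and $v(t)=\Phi^tv(0)$. Letting $R\to\infty$ proves (c).
\end{proof}

\end{document}
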